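\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The local limit theorem for multipliers]{A short proof of the local limit theorem for multipliers of hyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharp and Stylianou counted the periodic orbits of a hyperbolic rational map whose multipliers lie in prescribed, possibly shrinking, windows. Their argument rests on a Dolgopyat-type estimate of Oh and Winter. We give a short proof of their theorem in which the necessary estimate is proved rather than quoted. It uses no Markov partition, and it treats bounded and large frequencies together.
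\end{abstract}

\maketitle

\section{Introduction}

Asymptotic formulae for the periodic orbits of an expanding map are usually read off from the spectra of twisted transfer operators. When the orbits are constrained to a fixed window, qualitative spectral information is enough. When the window shrinks quickly, one needs bounds which are uniform in the frequency of the twist, and these come from the method of Dolgopyat \cite{dol}. We show that for rational maps such bounds, together with the resulting counting theorem, can be obtained in a few pages.

Let $f$ be a hyperbolic rational map with Julia set $J$, and let $\mathcal P_n$ be the set of its periodic orbits of least period $n$. An orbit $\tau\in\mathcal P_n$ through a point $z\in J$ has \emph{multiplier} $\lambda(\tau)=(f^n)'(z)$ and \emph{holonomy} $\hat\lambda(\tau)=\lambda(\tau)/|\lambda(\tau)|\in\mathbb S^1$. Oh and Winter \cite{ow} counted orbits by the size of $|\lambda(\tau)|$ with a power saving error term, and showed that the holonomies equidistribute unless $J$ lies in a circle. Sharp and Stylianou \cite{ss} ordered the orbits by period instead. For $\alpha\in\R$, a bounded interval $I$ and an arc $S\subset\mathbb S^1$, both of positive length, they considered
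\[
\pi(n,\alpha,I,S):=\#\{\tau\in\mathcal P_n:\ \log|\lambda(\tau)|-n\alpha\in I,\ \hat\lambda(\tau)\in S\}.
\]
(See \cite{ls} for an analogue for expanding Thurston maps.) With $\mathcal M_f$ the set of invariant probability measures on $J$ and $h_f$ the entropy, put
\[
\mathcal I_f:=\Big\{\int\log|f'|\,dm: m\in\mathcal M_f\Big\},\qquad
H(\alpha):=\sup\Big\{h_f(m): m\in\mathcal M_f,\ \int\log|f'|\,dm=\alpha\Big\}.
\]
Length on $\R$ is denoted by $\ell$, and the Haar probability measure on $\mathbb S^1=\R/2\pi\Z$ by $\nu$.

\begin{theorem}[Sharp--Stylianou]\label{fixed}
Suppose that $f$ is hyperbolic of degree $d\ge2$ and that $J$ does not lie in a circle in $\widehat\C$. For each $\alpha\in\operatorname{int}(\mathcal I_f)$ there are $\sigma_\alpha>0$ and $\xi_\alpha\in\R$ such that
\[
\pi(n,\alpha,I,S)\sim\frac{\nu(S)}{\sigma_\alpha\sqrt{2\pi}}\int_Ie^{-\xi_\alpha x}\,dx\;\frac{e^{H(\alpha)n}}{n^{3/2}},\qquad\text{as }n\to\infty.
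\]
\end{theorem}

The full result, in which $I$ and $S$ may shrink at any sub-exponential rate, is Theorem \ref{main} below, and this is what we prove.

Most of the weight of the proof in \cite{ss} is carried by \cite[Theorem 2.7]{ow}. That estimate is obtained from a Markov partition, a theorem of Zdunik, non-concentration and doubling properties of cylinders, and the construction of Dolgopyat operators. (See \cite[Appendix B]{lec} for general equilibrium states and \cite{arw} for self-conformal measures.) One then passes to $C^1$ bounds, applies Ruelle's lemma, and deals with bounded frequencies by a separate non-lattice argument.

Our proof keeps Dolgopyat's principle, in the form given to it by Naud \cite{naud} and by Oh and Winter: non-linearity, non-concentration and doubling force a majorant to contract in $L^2$. The simplification is that we never have to select the discs and branches on which cancellation occurs. We look instead at the set $E$ where it \emph{fails}. The identity for the variance shows that $E$ is locally close to a line, and we lower the majorant in proportion to the distance from $E$. We have not seen this device elsewhere, although strict convexity in $L^2$ is also the source of the gain in \cite{dj}. The comparison of periodic points with preimages in Proposition \ref{zn} is a crude form of Ruelle's \cite{rue90}, and the smoothing in Section 4 is in the manner of Stone \cite{stone}. Apart from textbook material, we quote only one result, the qualitative Theorem \ref{evs}.

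\section{Hyperbolic rational maps}

A rational map $f$ of degree $d\ge2$ is \emph{hyperbolic} if there are $c>0$ and $\gamma>1$ with $|(f^n)'|\ge c\gamma^n$ on $J$ for all $n\ge1$. We use the following facts from \cite{mil}. The set $J$ is perfect and completely invariant. If $U$ is an open set meeting $J$, then $f^m(U\cap J)=J$ for all large $m$. The closure of the postcritical set is disjoint from $J$ and contains the attracting cycles. There is at least one such cycle and there are only finitely many, and every other cycle lies in $J$. None of the quantities we study is changed by a M\"obius conjugacy, so we take $\infty$ to be an attracting periodic point. Then $J$ is a compact subset of $\C$.

For $\alpha\in\operatorname{int}(\mathcal I_f)$, the supremum defining $H(\alpha)$ is attained by a single measure $\mu_\alpha$, which is the equilibrium state of $\xi_\alpha\log|f'|$ for a unique $\xi_\alpha\in\R$. Moreover,
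\[
\sigma_\alpha^2:=\lim_{n\to\infty}\frac1n\int\big(\log|(f^n)'|-n\alpha\big)^2\,d\mu_\alpha>0.
\]
We justify these assertions in Section 3. A positive sequence $(a_n)$ is \emph{sub-exponential} if $(\log a_n)/n\to0$.

\begin{theorem}[Sharp--Stylianou]\label{main}
Let $f$ be as in Theorem \ref{fixed} and let $\alpha\in\operatorname{int}(\mathcal I_f)$. Let $I_n$ be intervals inside a fixed compact set and let $S_n$ be arcs, with $(\ell(I_n)^{-1})$ and $(\nu(S_n)^{-1})$ sub-exponential. Then
\begin{equation}\label{main1}
\pi(n,\alpha,I_n,S_n)\sim\frac{\nu(S_n)}{\sigma_\alpha\sqrt{2\pi}}\int_{I_n}e^{-\xi_\alpha x}\,dx\;\frac{e^{H(\alpha)n}}{n^{3/2}},\qquad\text{as }n\to\infty.
\end{equation}
If also $\ell(I_n)\to0$, the integral may be replaced by $\ell(I_n)e^{-\xi_\alpha a_n}$ for any $a_n\in I_n$.
\end{theorem}

\begin{corollary}\label{mme}
If $\alpha$ is the integral of $\log|f'|$ against the measure of maximal entropy, then
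\[
\pi(n,\alpha,I_n,S_n)\sim\frac{\nu(S_n)\ell(I_n)}{\sigma_\alpha\sqrt{2\pi}}\;\frac{d^n}{n^{3/2}},\qquad\text{as }n\to\infty.
\]
\end{corollary}

The hypothesis on $J$ enters only through the following result.

\begin{theorem}[{Eremenko--van Strien \cite[Theorem 1]{evs}}]\label{evs}
If all repelling cycles of a rational map of degree at least $2$ have real multipliers, then either its Julia set lies in a circle or it is a Latt\`es map.
\end{theorem}

The Julia set of a Latt\`es map is the whole sphere, so our map $f$ has a repelling cycle with non-real multiplier.

\section{Thermodynamic formalism and decay estimates}

\subsection{Inverse branches}
Write $D(x,s)$ for an open disc. Fix $s_0\in(0,1)$ such that the discs $D(x,2s_0)$, $x\in J$, avoid the closure of the postcritical set. A \emph{branch of order $n$ at $x\in J$} is one of the $d^n$ holomorphic maps $g:D(x,2s_0)\to\C$ with $f^n\circ g=\mathrm{id}$. These maps are univalent and have disjoint images. Put $\omega_g:=g''/g'$. By hyperbolicity and Koebe's distortion theorem, uniformly in $x$, $n$, $g$ and $y\in D(x,s_0)$,
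\begin{equation}\label{koebe}
g'(y)=O(\gamma^{-n}),\qquad \omega_g(x)=O(1),\qquad \log\frac{g'(y)}{g'(x)}=\omega_g(x)(y-x)+O(|y-x|^2).
\end{equation}

The next lemma says that $J$ is not flat and that $f$ is not linear. The use of a periodic linearising map in its proof follows \cite[Section 1]{evs}.

\begin{lemma}\label{geom}
\begin{enumerate}
\item If $\phi$ is univalent on a disc $U$ meeting $J$, then $\phi(U\cap J)$ does not lie in a line.
\item There are $c>0$ and infinitely many $N$ such that at every $x\in J$ there are branches $g,\tilde g$ of order $N$ with $|\omega_g(x)-\omega_{\tilde g}(x)|\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0\in J$ have period $q$ and multiplier $\lambda\notin\R$. By Koenigs' theorem there is a meromorphic function $\Psi$ on $\C$ with
\[
\Psi(0)=x_0,\qquad\Psi'(0)=1,\qquad\Psi(\lambda z)=f^q(\Psi(z)).
\]
The iterated preimages of $x_0$ under $f^q$ accumulate at $x_0$, so $\Psi(z_1)=x_0$ for some $z_1\neq0$. The points $\Psi(\lambda^{-n}z_1)$ lie in $J$. Differentiating $\Psi(z)=f^{qn}(\Psi(\lambda^{-n}z))$ for a large $n$ therefore gives $\Psi'(z_1)\ne0$.

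(1) After composing $\phi$ with a branch that sends $x_0$ into $U$, we may assume that $x_0\in U$. The numbers $y_n=\phi(\Psi(\lambda^{-n}z_1))-\phi(x_0)$ satisfy $y_n/y_{n+1}\to\lambda$, so these ratios are not all real.

(2) On a small disc $U$ about $x_0$, let $\zeta_0,\zeta_1$ be the local inverses of $\Psi$ sending $x_0$ to $0$ and to $z_1$. Then $g_{j,n}:=\Psi(\lambda^{-n}\zeta_j)$ is a branch of order $qn$. By the chain rule
\[
\omega_{\phi\circ g}=(\omega_\phi\circ g)\,g'+\omega_g,
\]
we have $\omega_{g_{j,n}}\to\omega_{\zeta_j}$ uniformly on $U$ as $n\to\infty$.

Suppose that $\omega_{\zeta_0}\equiv\omega_{\zeta_1}$. Then $\zeta_1=a\zeta_0+z_1$ for some $a\neq0$, so $\Psi(az+z_1)\equiv\Psi(z)$. Applying $f^q$ gives $\Psi(az+\lambda z_1)\equiv\Psi(z)$. Thus $v=(\lambda-1)z_1$ is a period of $\Psi$, and applying $f^q$ once more shows that $\lambda v$ is too. Hence $\Psi$ maps the dense set $\bigcup_n\lambda^{-n}(\Z v+\Z\lambda v)$ into $J$. This makes $\Psi$ bounded, contrary to Liouville's theorem.

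Since $J$ is perfect, it follows that there are $c'>0$ and a disc $U'\subset U$ meeting $J$ on which $|\omega_{g_{0,n}}-\omega_{g_{1,n}}|\ge c'$ for all large $n$. Choose $m$ with $f^m(U'\cap J)=J$. At any $x\in J$ there is a branch $g$ of order $m$ with $g(x)\in U'$. By the chain rule, the branches $g_{0,n}\circ g$ and $g_{1,n}\circ g$ have the required property, with $N=qn+m$ and $c=c'(\max_J|f'|)^{-m}$.
\end{proof}

\subsection{Transfer operators and the pressure function}
Let $r=\log|f'|$ and $\theta=\arg f'$. As in \cite{ss}, a superscript on a real or circle-valued function denotes a Birkhoff sum, so that $(f^n)'=e^{r^n+i\theta^n}$. Let $\|h\|$ be the sum of the supremum norm and the Lipschitz constant of $h:J\to\C$. We recall the standard theory, for which see \cite{pp,pu,rue89}.

The pressure $P(\xi):=\sup\{h_f(m)+\xi\int r\,dm:m\in\mathcal M_f\}$ is real analytic in $\xi$. Fix any $\xi\in\R$. The supremum is attained by a unique measure $\mu$, which has full support in $J$. Put
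\[
\alpha:=P'(\xi)=\int r\,d\mu,\qquad R:=r-\alpha,\qquad \sigma^2:=P''(\xi)=\lim_{n\to\infty}\frac1n\int(R^n)^2\,d\mu.
\]
The variance $\sigma^2$ vanishes only if $R=F\circ f-F$ for a continuous function $F$. By the definition of $P$, the measure $\mu$ alone realises $H(\alpha)$, and $H(\alpha)=P(\xi)-\xi\alpha$. Every $\alpha\in\operatorname{int}(\mathcal I_f)$ arises from some $\xi$, since for such $\alpha$ the function $P(t)-t\alpha$ tends to $+\infty$ as $t\to\pm\infty$ and so has a critical point.

By the Ruelle--Perron--Frobenius theorem there is a Lipschitz function $\psi>0$ on $J$ such that the operator
\[
\cL h(x):=\sum_{f(y)=x}p(y)h(y),\qquad p:=e^{\xi R-H(\alpha)}\frac{\psi}{\psi\circ f},
\]
satisfies $\cL1=1$ and $\cL^*\mu=\mu$. On Lipschitz functions the eigenvalue $1$ is simple, and the rest of the spectrum lies in a disc of radius less than $1$. As $d\ge 2$ we have $p<1$, and so $H(\alpha)=-\int\log p\,d\mu>0$.

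For a \emph{frequency} $w=b+ik$, with $b\in\R$ and $k\in\Z$, define $\cL_wh:=\cL(e^{i(bR+k\theta)}h)$. Perturbation theory of the simple eigenvalue gives $\beta<1$ such that, for all small real $b$,
\begin{equation}\label{pert}
\cL_b^nh=\Lambda_b^n\,\mu_b(h)\,h_b+O(\beta^n\|h\|),\qquad\Lambda_b=1-\tfrac12\sigma^2b^2+O(|b|^3).
\end{equation}
Here $\|h_b-1\|=O(|b|)$, and $\mu_b$ is a linear functional with $|\mu_b(h)-\int h\,d\mu|=O(|b|\,\|h\|)$.

In terms of the branches $g$ of order $n$ at $x$, we have for $y\in J\cap D(x,s_0)$
\[
\cL_w^nh(y)=\sum_gp_g(y)e_g(y)h(gy),\qquad p_g(y):=\prod_{j=0}^{n-1}p(f^j(gy)),\qquad e_g(y):=e^{i(bR^n+k\theta^n)(gy)},
\]
and $\sum_gp_g=1$. Up to factors independent of $y$, the weight $p_g(y)$ is $|g'(y)|^{-\xi}\psi(gy)/\psi(y)$, and the phase $e_g(y)$ is $\exp(-i\Re(\bar w\log g'(y)))$. Hence \eqref{koebe} gives
\begin{equation}\label{dist}
\frac{p_g(y)}{p_g(x)}=e^{O(|y-x|)},\qquad
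\frac{e_g(y)}{e_g(x)}=\exp\Big(-i\Re\big(\bar w\,[\omega_g(x)(y-x)+O(|y-x|^2)]\big)\Big).
\end{equation}

Doubling and non-concentration both come from a single magnification argument.

\begin{lemma}\label{spread}
There is $c_0\in(0,1)$ such that, for all $x\in J$, all $0<s\le s_0/8$ and all lines $L\subset\C$,
\[
\mu\{y\in D(x,s):\dist(y,L)\ge c_0s\}\ge c_0\,\mu(D(x,2s)).
\]
Consequently, $\mu(D(x,s))\ge cs^A$ for some constants $c>0$ and $A\ge1$.
\end{lemma}

\begin{proof}
Given $x$ and $s$, let $n\ge0$ be the largest integer with $s|(f^n)'(x)|\le s_0/8$. Let $g$ be the branch of order $n$ at $z=f^n(x)$ with $g(z)=x$, and put $\phi=(g-x)/s$. Then $\phi(z)=0$ and $8/s_0\le|\phi'(z)|\le 8\max_J|f'|/s_0$. By Koebe's quarter theorem, $g(D(z,s_0))\supset D(x,2s)$. For Borel sets $Y\subset D(z,s_0)$ we have $\mu(gY)=\int_Yp_g\,d\mu$, which is comparable to $p_g(z)\mu(Y)$ by \eqref{dist}. It therefore suffices to bound from below, for some $c>0$, the measure of
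\[
Y(\phi,L',c):=\{y\in D(z,s_0):|\phi(y)|<1,\ \dist(\phi(y),L')\ge c\},
\]
uniformly over these maps $\phi$ and over lines $L'$. We need only consider lines meeting $D(0,2)$, since other lines give a larger set when $c\le1$.

If there were no such bound, we would have $\mu(Y(\phi_j,L_j',1/j))\to0$ along some sequence. Passing to a subsequence, the centres $z_j$ converge to some $z\in J$, the lines converge to a line $L'$, and the $\phi_j$ converge uniformly on $D(z,s_0)$ to a univalent $\phi$ with $\phi(z)=0$. By Lemma \ref{geom}(1), there is $y\in J$ near $z$ with $|\phi(y)|<1$ and $\phi(y)\notin L'$. A small disc about $y$ has positive measure and lies in $Y(\phi_j,L_j',1/j)$ for all large $j$, a contradiction.

For the last assertion, iterate $\mu(D(x,s))\ge c_0\mu(D(x,2s))$ until the radius exceeds $s_0/8$.
\end{proof}

\subsection{Decay estimates}
We come to the main step.

\begin{proposition}\label{decay}
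For every $\e\in(0,1)$ there are $C>0$ and $\beta<1$ such that
\[
\|\cL_w^nh\|_\infty\le C|w|^A\beta^n\|h\|
\]
for all $|w|\ge\e$, all $n\ge1$ and all Lipschitz functions $h$.
\end{proposition}

\begin{proof}
We shall choose a small $\kappa\in(0,\e s_0/8)$ and then a large $N$ as in Lemma \ref{geom}(2), both independent of $w$. Implied constants in Steps 1 and 2 may depend on $\e$, but not on $\kappa$, $N$ or $w$. We work at the scale
\[
s:=\kappa/|w|\le\kappa/\e.
\]
Say that $M:J\to(0,\infty)$ \emph{controls} $h$ if, for all $x,y\in J$ with $t:=|y-x|/s\le1$,
\[
|h(x)|\le M(x),\qquad M(y)\le e^tM(x),\qquad|h(y)-h(x)|\le tM(x).
\]
Suppose that $M$ controls $h$. We construct a function $\widetilde M$ which controls $u:=\cL_w^Nh$ and has smaller $L^2$ norm.

\smallskip
\emph{Step 1: the new majorant.} Put $G:=(\cL^N(M^2))^{1/2}$. Then $\int G^2\,d\mu=\int M^2\,d\mu$, and $|u|\le\cL^NM\le G$ by the Cauchy--Schwarz inequality. For $x,y,t$ as above and $g$ of order $N$, we have $|gy-gx|/s=O(\gamma^{-N}t)$. So
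\begin{equation}\label{slow}
M(gy)\le e^{O(\gamma^{-N}t)}M(gx),\qquad h(gy)=h(gx)+O\big(\gamma^{-N}tM(gx)\big).
\end{equation}
By \eqref{dist}, both $p_g(y)/p_g(x)$ and $e_g(y)/e_g(x)$ are $1+O(\kappa t)$. Summing over $g$, we obtain for small $\kappa$ and large $N$
\begin{equation}\label{ly}
G(y)\le e^{t/2}G(x),\qquad|u(y)-u(x)|\le\tfrac12tG(x).
\end{equation}
Now let $\eta:=\gamma^{-2N}(\min p)^N$, which we may assume is at most $1/2$, and define
\[
E:=\{x\in J:|u(x)|^2\ge(1-\eta)G(x)^2\},\qquad
\Delta:=\min\Big\{1,\frac{\dist(\cdot,E)}{s}\Big\},\qquad
\widetilde M:=(1-\eta\Delta)^{1/2}G,
\]
with $\Delta=1$ if $E$ is empty. On $E$ we have $|u|\le G=\widetilde M$, and off $E$ we have $|u|^2<(1-\eta)G^2\le\widetilde M^2$. Also $\widetilde M\ge G/2$, and $\frac12\log(1-\eta\Delta)$ changes by at most $\eta t\le t/2$ between $x$ and $y$. Together with \eqref{ly}, this shows that $\widetilde M$ controls $u$.

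\smallskip
\emph{Step 2: for $x\in E$, the set $E\cap D(x,s)$ lies within distance $c_0s/8$ of a line.} The value $u(x)$ is the mean of the numbers $v_g:=e_g(x)h(gx)$ with respect to the probabilities $p_g(x)$. The identity for the variance gives
\[
\sum_gp_g(x)\Big(|v_g-u(x)|^2+\big(M(gx)^2-|v_g|^2\big)\Big)=G(x)^2-|u(x)|^2\le\eta G(x)^2.
\]
All the terms are non-negative and $p_g(x)\ge(\min p)^N$. So for \emph{every} branch $g$ of order $N$,
\begin{equation}\label{align}
|e_g(x)h(gx)-u(x)|\le\gamma^{-N}G(x),\qquad M(gx)\le3G(x).
\end{equation}
Let $y\in E\cap D(x,s)$. Apply \eqref{align} at both $x$ and $y$, and use \eqref{slow} and $G(y)\le2G(x)$. This gives
\[
u(y)=e_g(y)h(gx)+O(\gamma^{-N}G(x))=\frac{e_g(y)}{e_g(x)}\,u(x)+O(\gamma^{-N}G(x)).
\]
Since $|u(x)|\ge G(x)/2$, the ratio $e_g(y)/e_g(x)$ is within $O(\gamma^{-N})$ of $u(y)/u(x)$, which does not depend on $g$.

Take the branches $g,\tilde g$ of Lemma \ref{geom}(2) at $x$, and put $a=\omega_g(x)-\omega_{\tilde g}(x)$. For these two branches the exponents in the second formula of \eqref{dist} are $O(\kappa)$. For small $\kappa$ there is thus no ambiguity modulo $2\pi$, and comparing the exponents gives
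\[
\Re\big(\bar wa(y-x)\big)=O(\gamma^{-N}+|w|s^2).
\]
We divide by $|wa|\ge c\kappa/s$. The distance from $y$ to the line $\{z:\Re(\bar wa(z-x))=0\}$ is then $O((\gamma^{-N}/\kappa+\kappa)s)$. We now fix $\kappa$, and then $N$, so that this is at most $c_0s/8$.

\smallskip
\emph{Step 3: the gain.} Let $z\in J$. By Step 2, the set $E\cap D(z,s/2)$ lies within $c_0s/8$ of a line $L$ (any line, if the set is empty). Every $y\in J\cap D(z,s/4)$ with $\dist(y,L)\ge c_0s/4$ therefore has $\Delta(y)\ge c_0/8$. By Lemma \ref{spread}, such points have measure at least $c_0\mu(D(z,s/2))$. By \eqref{ly}, the function $G^2$ varies by a factor of at most $e$ on $J\cap D(z,s/2)$. Hence
\[
\int_{D(z,s/4)}\Delta G^2\,d\mu\ge c_1\int_{D(z,s/2)}G^2\,d\mu,\qquad c_1:=\frac{c_0^2}{8e}.
\]
Let $z$ run over a maximal $s/2$-separated subset of $J$. The smaller discs are disjoint and the larger ones cover $J$, so summing gives
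\[
\int\widetilde M^2\,d\mu=\int(1-\eta\Delta)G^2\,d\mu\le(1-c_1\eta)\int M^2\,d\mu.
\]

\smallskip
To conclude, note that a non-zero Lipschitz function $h$ is controlled by the constant $\|h\|$. By induction, $\cL_w^{mN}h$ is controlled by some $M_m$ with $\int M_m^2\,d\mu\le(1-c_1\eta)^m\|h\|^2$. As $M_m(x)\le eM_m(y)$ for $y\in J\cap D(x,s)$, Lemma \ref{spread} gives
\[
|\cL_w^{mN}h(x)|^2\le\frac{e^2}{\mu(D(x,s))}\int M_m^2\,d\mu=O\big(|w|^A(1-c_1\eta)^m\|h\|^2\big).
\]
The case of general $n$ follows because $\cL_w$ does not increase the supremum norm.
\end{proof}

Next we pass to periodic points. Let $\Fix_n:=\{z\in J:f^n(z)=z\}$ and
\[
Z_n(w):=e^{-nH(\alpha)}\sum_{z\in\Fix_n}e^{(\xi+ib)R^n(z)+ik\theta^n(z)}.
\]
The contribution of $z$ to $Z_n(w)$ is $p_g(z)e_g(z)$, where $g$ is the branch of order $n$ fixing $z$.

\begin{proposition}\label{zn}
For every sufficiently small $\e>0$ there is $\rho<1$ such that
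\begin{enumerate}
\item $Z_n(b)=\Lambda_b^n(1+O(|b|))+O(\rho^n)$ for real $b$ with $|b|\le\e$;
\item $Z_n(w)=O(|w|^A\rho^n)$ for $|w|\ge\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\beta\in(1/\gamma,1)$ valid in both \eqref{pert} and Proposition \ref{decay}. Put $\rho=\beta^{1/4}$ and $\delta=\rho^n$, with $n$ large. Let $\{x_j\}$ be a maximal $\delta$-separated subset of $J$. It has $O(\delta^{-2})$ elements, and the discs $D(x_j,5\delta)$ have bounded overlap. Dividing the functions $\max\{0,2\delta-|\cdot-x_j|\}$ by their sum gives a partition of unity $\{\chi_j\}$ on $J$ with $\|\chi_j\|=O(1/\delta)$. We compare $Z_n(w)$ with
\[
T_n(w):=\sum_j\cL_w^n\chi_j(x_j).
\]

Call a branch $g$ of order $n$ at $x_j$ \emph{returning} if $|g(x_j)-x_j|<3\delta$. By \eqref{koebe}, such a branch is a contraction of the closed disc of radius $4\delta$ about $x_j$ into itself. Its fixed point $z_g$ lies in $\Fix_n$, and $|z_g-g(x_j)|=O(\gamma^{-n}\delta)$. Conversely, if $z\in\Fix_n\cap D(x_j,2\delta)$, then the unique branch at $x_j$ fixing $z$ is returning. So, summing over $j$ and the returning branches at $x_j$,
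\[
Z_n(w)=\sum_{j,g}p_g(z_g)e_g(z_g)\chi_j(z_g),\qquad T_n(w)=\sum_{j,g}p_g(x_j)e_g(x_j)\chi_j(gx_j).
\]
By \eqref{dist} and $\gamma^{-n}\le\delta$, corresponding terms differ by $O((1+|w|)\delta\,p_g(z_g))$. Each periodic point occurs for boundedly many $j$, so
\begin{equation}\label{compare}
Z_n(w)=T_n(w)+O\big((1+|w|)\,\delta\,Z_n(0)\big).
\end{equation}

Note that $\delta^{-3}\beta^n=\delta$. For $|w|\ge\e$, Proposition \ref{decay} therefore gives $T_n(w)=O(|w|^A\delta)$. For $|b|\le\e$, the expansion \eqref{pert} gives
\[
T_n(b)=\Lambda_b^n\,\mu_b(Qh_b)+O(\delta),\qquad\text{where }Qh:=\sum_jh(x_j)\chi_j.
\]
Here $Q1=1$, and $\|Qh\|=O(\|h\|)$ uniformly in $\delta$. Indeed,
\[
Qh(y)-Qh(x)=\sum_j\big(h(x_j)-h(x)\big)\big(\chi_j(y)-\chi_j(x)\big)
\]
has boundedly many non-zero terms, each of which is $O(|y-x|\,\|h\|)$. Hence $\mu_b(Qh_b)=1+O(|b|)$. In particular $T_n(0)=1+O(\delta)$, and \eqref{compare} with $w=0$ shows that $Z_n(0)$ is bounded. Both assertions now follow from \eqref{compare}.
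\end{proof}

It follows that $\sigma>0$. Otherwise $R^n$ would vanish on $\Fix_n$ and we would have $Z_n(1)=Z_n(0)$, whereas $Z_n(1)\to0$ and $Z_n(0)\to1$. Since $\xi$ was arbitrary, $P'$ is strictly increasing, and so it is a bijection from $\R$ onto $\operatorname{int}(\mathcal I_f)$. This proves the assertions made in Section 2, with $\xi_\alpha=\xi$, $\mu_\alpha=\mu$ and $\sigma_\alpha=\sigma$.

\section{Proof of Theorem \ref{main}}

Fix $\alpha\in\operatorname{int}(\mathcal I_f)$ and $\xi=\xi_\alpha$. Take $\e\in(0,1)$ so small that Proposition \ref{zn} holds and $|\Lambda_b|\le e^{-\sigma^2b^2/4}$ for $|b|\le\e$.

\subsection{An auxiliary estimate}
Let $W_n$ be the measure on $\R\times\mathbb S^1$ which, for each $z\in\Fix_n$, places mass $e^{\xi R^n(z)-nH(\alpha)}$ at $(R^n(z),\theta^n(z))$. Its Fourier transform at $(b,k)$ is $Z_n(b+ik)$. Fix a smooth probability density $\Phi$ on $\R^2$ supported in $[-1,1]^2$, and put $t_n:=\rho^{n/(A+3)}$. Convolve $W_n$ with the projection to $\R\times\mathbb S^1$ of the measure with density $t_n^{-2}\Phi(\cdot/t_n)$, and let $D_n$ be the density of the result with respect to $\ell\times\nu$.

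\begin{lemma}\label{density}
We have $\sigma\sqrt{2\pi n}\,D_n(x,\vartheta)\to1$, uniformly for bounded $x$ and all $\vartheta$.
\end{lemma}

\begin{proof}
By Fourier inversion,
\[
D_n(x,\vartheta)=\frac1{2\pi}\sum_{k\in\Z}\int_\R Z_n(b+ik)\,\widehat\Phi(t_nb,t_nk)\,e^{-i(bx+k\vartheta)}\,db.
\]
Since $\widehat\Phi(t_nb,t_nk)=O((1+t_n|w|)^{-A-3})$, Proposition \ref{zn}(2) shows that the frequencies $|w|\ge\e$ contribute $O(\rho^nt_n^{-A-2})=O(t_n)$. The remaining frequencies have $k=0$, and for them $\widehat\Phi(t_nb,0)e^{-ibx}=1+O(|b|)$. By Proposition \ref{zn}(1), they contribute
\[
\frac1{2\pi}\int_{-\e}^\e\Lambda_b^n(1+O(|b|))\,db+O(\rho^n)=\frac{1+o(1)}{2\pi\sqrt n}\int_\R e^{-\sigma^2v^2/2}\,dv=\frac{1+o(1)}{\sigma\sqrt{2\pi n}},
\]
where we have substituted $b=v/\sqrt n$ and used dominated convergence.
\end{proof}

\subsection{Removing the smoothing}
Let $B_n=I_n\times S_n$, and let $N_n$ be the number of $z\in\Fix_n$ with $(R^n(z),\theta^n(z))\in B_n$. Thus
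\[
N_n=e^{nH(\alpha)}\int_{B_n}e^{-\xi x}\,dW_n.
\]
Form $B_n^+$ and $B_n^-$ by lengthening and shortening $I_n$ and $S_n$ by $t_n$ at each end (an arc which would overlap itself becomes the whole circle). The convolution moves mass by at most $t_n$ in each coordinate, so
\[
e^{-|\xi|t_n}\int_{B_n^-}e^{-\xi x}D_n\,d\ell\,d\nu\le e^{-nH(\alpha)}N_n\le e^{|\xi|t_n}\int_{B_n^+}e^{-\xi x}D_n\,d\ell\,d\nu.
\]
As $t_n$ decays exponentially, both $t_n/\ell(I_n)$ and $t_n/\nu(S_n)$ tend to zero. The intervals $I_n$ stay in a compact set, so Lemma \ref{density} gives
\begin{equation}\label{points}
N_n\sim\frac{\nu(S_n)}{\sigma\sqrt{2\pi n}}\int_{I_n}e^{-\xi x}\,dx\;e^{nH(\alpha)}.
\end{equation}

Suppose that a point $z$ counted by $N_n$ has least period $m<n$. Then $m\le n/2$, and $R^m(z)=(m/n)R^n(z)$ is bounded. The number of such points is therefore
\[
O\Big(\sum_{m\le n/2}e^{mH(\alpha)}Z_m(0)\Big)=O\big(e^{nH(\alpha)/2}\big).
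\]
This is negligible in \eqref{points}, because $H(\alpha)>0$. For large $n$ every orbit in $\mathcal P_n$ lies in $J$, so the remaining points form exactly $\pi(n,\alpha,I_n,S_n)$ orbits of $n$ points each. Dividing \eqref{points} by $n$ proves \eqref{main1}. If $\ell(I_n)\to0$, then $e^{-\xi x}\sim e^{-\xi a_n}$ uniformly on $I_n$, which gives the last statement of the theorem. \qed

\medskip
Theorem \ref{fixed} is the case of constant sequences. Corollary \ref{mme} is the case $\xi=0$, for which $\mu$ is the measure of maximal entropy and $H(\alpha)=P(0)=\log d$.

\begin{remark}
The proof uses only that $\ell(I_n)$ and $\nu(S_n)$ are at least $e^{-cn}$ for large $n$, where $c=c(f,\alpha)>0$ is sufficiently small. So \eqref{main1} also holds for windows which shrink at a small exponential rate.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arw} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Spectral gaps and Fourier decay for self-conformal measures in the plane}, arXiv:2407.11688.

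\bibitem{dol} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.

\bibitem{dj} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE 11 (2018), 1457--1485.

\bibitem{evs} A. Eremenko and S. van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. 363 (2011), 6453--6463.

\bibitem{lec} G. Leclerc, \emph{Julia sets of hyperbolic rational maps have positive Fourier dimension}, arXiv:2112.00701.

\bibitem{ls} Z. Li and X. Shi, \emph{Counting prime orbits in shrinking intervals for expanding Thurston maps}, arXiv:2511.22601.

\bibitem{mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{naud} F. Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 116--153.

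\bibitem{ow} H. Oh and D. Winter, \emph{Prime number theorems and holonomies for hyperbolic rational maps}, Invent. Math. 208 (2017), 401--440.

\bibitem{pp} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{pu} F. Przytycki and M. Urba\'nski, \emph{Conformal Fractals: Ergodic Theory Methods}, London Math. Soc. Lecture Note Ser. 371, Cambridge University Press, 2010.

\bibitem{rue89} D. Ruelle, \emph{The thermodynamic formalism for expanding maps}, Comm. Math. Phys. 125 (1989), 239--262.

\bibitem{rue90} D. Ruelle, \emph{An extension of the theory of Fredholm determinants}, Publ. Math. IH\'ES 72 (1990), 175--193.

\bibitem{ss} R. Sharp and A. Stylianou, \emph{Statistics of multipliers for hyperbolic rational maps}, arXiv:2010.15646.

\bibitem{stone} C. Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965), 546--551.

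\end{thebibliography}

\end{document}
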